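\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\square$\par\medskip}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\up}{\operatorname{up}}

\title{Shellability of Face Lattices and Geometric Lattices when the Edges of an Interval are Deleted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the partial order that remains when all the edges of one closed interval are deleted from the Hasse diagram of the proper part of a lattice. We show that, if the lattice is the face lattice of a convex polytope or a geometric lattice, then the remaining order keeps its rank and is vertex decomposable, and therefore shellable and Cohen--Macaulay. This answers two questions of Athanasiadis and Kallipoliti. They also asked whether an order that stays Cohen--Macaulay under the deletion of any single edge has a nowhere-zero M\"obius function. We give a nine-element order that does not, and show that the conclusion holds when the hypothesis is imposed on every open interval.
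\end{abstract}

\section{Introduction}

Many theorems about polytopes and matroids say that their combinatorial structure is hard to break. The graph of a $d$-dimensional polytope stays connected when $d-1$ vertices are removed~\cite{Bal}, and the proper part of a face lattice or geometric lattice stays Cohen--Macaulay when one element is removed~\cite{Bac}. These conclusions are topological. Before anything is removed, however, both kinds of lattice have a stronger and purely combinatorial property: their maximal chains can be listed in a shelling order~\cite{BM,Bjo}. Can such an order still be found after a large part of the lattice has been damaged?

The damage that we study was introduced by Athanasiadis and Kallipoliti~\cite{AK}. Choose a closed interval $I=[a,b]$ in the proper part $\bar L$ of a lattice, keep all the elements, and delete every edge of the Hasse diagram that has both ends in~$I$. For the lattices in this paper, the resulting order $\bar L\ominus I$ can be viewed in three ways:
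\begin{itemize}
\item It is the transitive closure of the cover relations that were not deleted.
\item Its chains are the chains of $\bar L$ that have at most one element in $I$.
\item For a polytope, its order complex is what remains of the barycentric subdivision of the boundary when we discard every flag with two or more faces between $a$ and $b$, inclusive.
\end{itemize}
Athanasiadis and Kallipoliti proved that $\bar L\ominus I$ is Cohen--Macaulay when $L$ is the face lattice of a polytope. They asked whether it is shellable~\cite[Question~5.1]{AK}, and whether it is Cohen--Macaulay when $L$ is a geometric lattice~\cite[Question~5.2]{AK}.

We show that both answers are yes. More strongly, in both cases $\bar L\ominus I$ is vertex decomposable, of the same rank as $\bar L$. The proof is elementary, and gives an explicit shelling and a formula for the homotopy type. We also answer their question on M\"obius functions~\cite[Question~5.3]{AK}.

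\section{Motivation and Related Work}

A graph with at least one edge is Cohen--Macaulay exactly when it is connected. Baclawski~\cite{Bac} took this as the basis for a theory of vertex connectivity in higher dimensions, and the definitions of~\cite{AK} do the same for edge connectivity. In the language of that paper, an order is \emph{edgewise strongly Cohen--Macaulay}, or \emph{edgewise strongly shellable}, if deleting the edges of any closed interval leaves a Cohen--Macaulay, or shellable, order of the same rank. The number of edges in an interval is unbounded even for three-dimensional polytopes, so these properties do not follow from tolerance to any fixed number of deletions.

Vertex decomposability was defined by Provan and Billera~\cite{PB} in their work on diameters of polyhedra. They showed that it implies both shellability and the Hirsch bound. Our results therefore have a consequence for walks among flags. If a $d$-polytope has $f$ proper nonempty faces, then any two complete flags that avoid the deleted edges are connected by a sequence of at most $f-d$ steps, each changing one face, in which every flag avoids the deleted edges.

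Our proof reduces the problem to one-sided deletions, in which one removes the elements above a given element or those below it. For polytopes, these are handled by the line shellings of Bruggesser and Mani~\cite{BM}. For geometric lattices, the removal of the elements below a given one is covered by the atom orderings of Bj\"orner and Wachs~\cite{Bjo,BW83}. The removal of the elements above an atom produces the geometric semilattices of Wachs and Walker~\cite{WW}; we use their idea of listing a basis first, with the atom replaced by an arbitrary element. The passage from recursive atom orderings to vertex decompositions is due to Bj\"orner and Wachs~\cite{BW97}. We include a proof of the form that we need.

\section{Definitions}

All orders are finite. An order is \emph{graded} if its maximal chains all have the same length, its \emph{rank}. If it has a least element $\hat0$, we write $\rk x$ for the rank of $[\hat0,x]$. The \emph{proper part} of a lattice $L$ is $\bar L=L\setminus\{\hat0,\hat1\}$, and $\hat P$ denotes an order $P$ with new least and greatest elements attached. An \emph{edge} is a cover relation, and a \emph{cover of $x$} is an element that covers~$x$. The \emph{order complex} $\Delta(P)$ is the simplicial complex of chains of~$P$. The empty order has the complex $\{\emptyset\}$, of dimension $-1$. We attribute properties of $\Delta(P)$ to $P$ itself.

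Define a pure simplicial complex of dimension $m$ to be \emph{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if it has a vertex whose deletion is vertex decomposable of dimension $m$ and whose link is vertex decomposable of dimension $m-1$. Cones and joins of vertex decomposable complexes are vertex decomposable, as are connected graphs, and vertex decomposable complexes are shellable~\cite{PB}. A shellable complex of dimension $m$ is homotopy equivalent to a wedge of $m$-spheres. It is also \emph{Cohen--Macaulay} over every field, meaning that the link of each face, including the empty face, has reduced homology only in its top dimension.

It will be convenient to run decompositions backwards. Let $\Delta$ be a pure $m$-dimensional induced subcomplex of $\Delta'$. We say that $\Delta'$ \emph{grows from} $\Delta$ if the other vertices of $\Delta'$ can be inserted one at a time so that the link of each, in the subcomplex induced by the vertices then present, is vertex decomposable of dimension $m-1$. If $\Delta$ is vertex decomposable and $\Delta'$ grows from it, then $\Delta'$ is vertex decomposable of dimension~$m$.

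The \emph{face lattice} of a polytope includes the empty face and the polytope itself. Intervals and order duals of face lattices are again face lattices. A \emph{geometric lattice} is the lattice of flats of a matroid. Its intervals are geometric, and the join of two distinct covers of an element covers both of them. Lattices of both kinds are graded and \emph{relatively complemented}. We use only the following consequence of that property: whenever $x<y$, the element $y$ is the join of the atoms of $[x,y]$, and $x$ is the meet of the coatoms of $[x,y]$.

For elements $x$, $a$ and $b$ of a lattice, define the \emph{one-sided deletions}
\[
D(x,a)=\{z:\hat0<z<x,\ z\not\ge a\},\qquad
U(x,b)=\{z:x<z<\hat1,\ z\not\le b\}.
\]
If $a\not\le x$, then $D(x,a)=D(x,x)$ is the whole open interval $(\hat0,x)$.

\section{Examples}

The following examples show what the results say in low rank, and why some of their hypotheses are needed.

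\begin{itemize}
\item The proper part of the face lattice of a polygon is a cycle, and a closed interval with more than one element is a single edge. Deleting it leaves a path. Deleting two edges disconnects the cycle, so we cannot allow two intervals in place of one.

\item The proper part of a geometric lattice of rank three is the incidence graph of the points and lines of a matroid. In this case our theorem says that the graph is connected and has no bridge.

\item Take three levels of two elements each, with all edges between consecutive levels. The order complex is the boundary of an octahedron, but the order is not the proper part of a lattice. An interval from a minimal element $a$ to a maximal element contains both middle elements, so deleting its edges isolates~$a$. Thus it is not enough for the order complex to be a polytopal sphere.

\item The following complex appears in~\cite{AK}. Take all proper subsets of $\{1,2,3,4\}$ and of $\{2,3,4,5\}$, and let $L$ be its face lattice. Delete the edges of the interval from $\{2\}$ to $\{2,3,4\}$. The elements that remain above $\{2\}$ induce a graph with two components, one containing $\{1,2\}$ and the other containing $\{2,5\}$, so the result is not Cohen--Macaulay. This graph is the one-sided deletion $U(\{2\},\{2,3,4\})$.
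\end{itemize}

\section{Reducing to one-sided deletions}

In a general order, deleting an edge can destroy comparabilities between elements far from that edge. Our first lemma says that in our lattices the effect stays inside the interval.

\begin{lemma}\label{lem:compare}
Let $L$ be a relatively complemented lattice, let $I=[a,b]$ be an interval of $\bar L$, and let $x<y$ in $\bar L$. Then $x<y$ in $\bar L\ominus I$ if and only if $x$ and $y$ are not both in~$I$.
\end{lemma}

\begin{proof}
If both are in $I$, then $[x,y]\subseteq I$, and all the edges of $[x,y]$ are deleted. Otherwise $x\not\ge a$ or $y\not\le b$. Suppose that $x\not\ge a$. The coatoms of $[x,y]$ have meet $x$, so one of them, $c$, satisfies $c\not\ge a$. A maximal chain of $[x,y]$ through $c$ has no element in $I$ except possibly $y$, so none of its edges is deleted. If $y\not\le b$, use in the same way an atom of $[x,y]$ that is not at most~$b$.
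\end{proof}

We now begin with the elements outside $[\hat0,b]$ and insert the others from the bottom up. The link of each new element splits into a downward part and an upward part. The first depends only on $a$, the second depends only on $b$, and together they have full dimension.

\begin{lemma}\label{lem:reduce}
Let $L$ be a graded relatively complemented lattice of rank $r$, with the following two properties:
\begin{enumerate}
\item Whenever $\hat0<a\le x$, the order $D(x,a)$ is vertex decomposable of dimension $\rk x-2$.
\item Whenever $x\le b<\hat1$, the order $U(x,b)$ is vertex decomposable of dimension $r-\rk x-2$.
\end{enumerate}
Then $\bar L\ominus I$ is vertex decomposable of dimension $r-2$ for every closed interval $I=[a,b]$ of $\bar L$.
\end{lemma}

\begin{proof}
The set $U(\hat0,b)$ is disjoint from $I$. By Lemma~\ref{lem:compare}, it induces the subcomplex $\Delta(U(\hat0,b))$ of $\Delta(\bar L\ominus I)$, and by property~2 this subcomplex is vertex decomposable of dimension $r-2$. Insert the remaining elements, those with $\hat0<x\le b$, in order of nondecreasing rank.

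Consider the moment when $x$ is inserted. The elements above $x$ in $\bar L$ that are present are exactly those of $U(x,b)$. None is in $I$, so all of them remain comparable to~$x$. Every element $z$ of $\bar L$ below $x$ is present. If $z\ge a$, then $z$ and $x$ are both in $I$ and are no longer comparable. If $z\not\ge a$, then $z\notin I$ and they remain comparable. So the vertices of the link of $x$ are the elements of $D(x,a)\cup U(x,b)$. This set is disjoint from $I$, so its order is the one inherited from $L$, and the link is the join
\begin{equation}\label{eq:link}
\Delta(D(x,a))*\Delta(U(x,b)).
\end{equation}
Both factors are vertex decomposable; if $a\not\le x$, we apply property~1 to $D(x,x)$. The join has dimension
\[
(\rk x-2)+(r-\rk x-2)+1=r-3.
\]
Thus $\Delta(\bar L\ominus I)$ grows from $\Delta(U(\hat0,b))$.
\end{proof}

To check the two properties we use the recursive atom orderings of Bj\"orner and Wachs~\cite{BW83,BW97}, in the following form. For a subset $A$ of an order $Q$, let $\up A$ be the set of elements of $Q$ that are greater than or equal to a member of~$A$.

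\begin{lemma}\label{lem:recursive}
Let $Q$ be a graded order of rank $m\ge1$ with a least element. Suppose that, for each $x$ of rank less than $m$, one or more nonempty sets of covers of $x$ are designated \emph{good for $x$}. Suppose also that each good set for $x$ is an initial segment of an ordering $y_1,\dots,y_t$ of all the covers of $x$ such that, if $\rk x\le m-2$, then for each $j>1$ there is a good set $A_j$ for $y_j$ with
\begin{equation}\label{eq:good}
\up\{y_j\}\cap\up\{y_1,\dots,y_{j-1}\}=\up A_j.
\end{equation}
Then, for every good set $A$ for $x$, the complex $\Delta(\up A)$ is vertex decomposable of dimension $m-\rk x-1$, and $\Delta(Q_{>x})$ grows from it.
\end{lemma}

\begin{proof}
We use downward induction on $\rk x$. If $\rk x=m-1$, both complexes are nonempty sets of points and the claim is immediate. Otherwise, take the ordering given for $A$ and put $\Delta_j=\Delta(\up\{y_1,\dots,y_j\})$. The complex $\Delta_1$ is a cone over $\Delta(Q_{>y_1})$, so by induction it is vertex decomposable of the required dimension. It is enough to show that $\Delta_j$ grows from $\Delta_{j-1}$ for each $j>1$.

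First insert $y_j$. Its link is $\Delta(\up A_j)$, which by induction is vertex decomposable of dimension $m-\rk x-2$. Then insert the elements of $Q_{>y_j}\setminus\up A_j$, in an order by which $\Delta(Q_{>y_j})$ grows from $\Delta(\up A_j)$. Such an element $z$ is not above any of $y_1,\dots,y_{j-1}$, so every vertex of $\Delta_j$ comparable to $z$ lies in $\up\{y_j\}$. The link of $z$ is therefore the cone, with apex $y_j$, over its link at the corresponding step in the growth of $\Delta(Q_{>y_j})$. This cone is vertex decomposable of dimension $m-\rk x-2$, as needed.
\end{proof}

\section{Shelling face lattices}

Recall that a \emph{shelling} of a polytope of dimension at least two is an ordering of its facets in which each facet after the first meets the union of the earlier ones in the union of a nonempty initial segment of one of its own shellings. Either ordering of the endpoints of a line segment is a shelling. We use two facts about these orderings~\cite{BM}, \cite[Section~8.2]{Zie}. For a point in general position outside a polytope, there is a shelling in which the facets visible from that point come first. Also, the reverse of a shelling of a polytope is a shelling.

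\begin{theorem}\label{thm:polytope}
Let $L$ be the face lattice of a convex $d$-polytope, and let $I$ be a closed interval of $\bar L$. Then $\bar L\ominus I$ is vertex decomposable of dimension $d-1$. In particular, $\bar L$ is edgewise strongly shellable.
\end{theorem}

\begin{proof}
We check property~1 of Lemma~\ref{lem:reduce} for all face lattices. Property~2 then follows by applying it to the order dual of $[x,\hat1]$.

Let $a$ be a nonempty face of the polytope $x$. If $x$ is a vertex, then $D(x,a)$ is empty, as required. Otherwise, let $Q$ consist of the nonempty faces of $x$ ordered by reverse inclusion, so that $Q$ has least element $x$ and rank $m=\dim x$. Call a set of facets of a face good if it is a nonempty initial segment of a shelling of that face. Condition~\eqref{eq:good} is then the definition of a shelling.

Let $A$ be the set of facets of $x$ that do not contain $a$. Every proper face of $x$ is an intersection of facets, so $A$ is nonempty and $D(x,a)=\up A$. If $a=x$, then $A$ contains all the facets and is good. Otherwise, follow a ray from a point in the relative interior of $x$ through a point in the relative interior of $a$, and stop just after leaving~$x$. The facets visible from this point are exactly those containing $a$, and this stays true after a small perturbation within the affine hull of $x$. Reversing a shelling in which these facets come first shows that $A$ is good. By Lemma~\ref{lem:recursive}, $D(x,a)$ is vertex decomposable of dimension $\dim x-1$, which is two less than the rank of $x$ in~$L$.
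\end{proof}

\section{Shelling geometric lattices}

The order dual of a geometric lattice is usually not geometric, so the two one-sided deletions need separate arguments. The upward one is the easier.

\begin{lemma}\label{lem:geomU}
If $L$ is a geometric lattice of rank $r$ and $x\le b<\hat1$, then $U(x,b)$ is vertex decomposable of dimension $r-\rk x-2$.
\end{lemma}

\begin{proof}
If $x$ is a coatom, then $U(x,b)$ is empty. Otherwise take $Q=L\setminus\{\hat1\}$, and call every nonempty set of covers of an element good. Any ordering satisfies~\eqref{eq:good}, with $A_j=\{y_i\vee y_j:i<j\}$. Each $z>x$ is the join of the atoms of $[x,z]$. Hence $U(x,b)=\up A$, where $A$ is the nonempty set of covers of $x$ that are not at most $b$, and Lemma~\ref{lem:recursive} applies.
\end{proof}

In the downward deletion, the join of two surviving elements may itself be deleted. To be sure that enough joins survive, we start by listing covers that span a surviving coatom.

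\begin{lemma}\label{lem:geomD}
If $L$ is a geometric lattice of rank $r$ and $a>\hat0$, then $D(\hat1,a)$ is vertex decomposable of dimension $r-2$.
\end{lemma}

\begin{proof}
The case $r=1$ is trivial, so let $r\ge2$ and $Q=\{z\in L:z\not\ge a\}$. This set is closed downward. Every element of $L$ is a meet of coatoms, so every element of $Q$ is at most some coatom of $L$ that belongs to~$Q$. Thus $Q$ is graded of rank $m=r-1$. Below, all joins and coatoms are taken in $L$.

For $x\in Q$ of rank less than $m$, call a nonempty set $A$ of covers of $x$ in $Q$ good if
\begin{enumerate}
\item[(i)] the join of $A$ belongs to $Q$, or
\item[(ii)] the join of some subset of $A$ is a coatom that belongs to $Q$.
\end{enumerate}
Every singleton is good. Given a good set $A$, we order the covers of $x$ in $Q$ as follows. In case~(i), choose a coatom $h\in Q$ that is at least the join of $A$. List $A$, then the other atoms of $[x,h]$, and then the remaining covers. In case~(ii), list the given subset, then the rest of $A$, and then the remaining covers. In both cases, for each $j$, either $y_1\vee\dots\vee y_j\in Q$, or some subset of $\{y_1,\dots,y_{j-1}\}$ has as its join a coatom in~$Q$.

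Suppose that $\rk x\le m-2$ and $j>1$, and put
\[
A_j=\{y_i\vee y_j:i<j\}\cap Q.
\]
Its members cover $y_j$, and it satisfies~\eqref{eq:good} because $Q$ is closed downward. We must show that it is good. If $y_1\vee\dots\vee y_j\in Q$, then $A_j$ is nonempty and satisfies~(i).

Otherwise, choose a minimal subset $B$ of $\{y_1,\dots,y_{j-1}\}$ whose join is a coatom $h\in Q$. It is independent in the matroid of $[x,\hat1]$, and $|B|=m-\rk x\ge2$. If $y_j\le h$, the elements $q\vee y_j$ for $q\in B$ belong to $A_j$ and have join $h$, so (ii) holds. If $y_j\not\le h$, then $B\cup\{y_j\}$ is a basis of that matroid. For $q\in B$, let
\[
h_q=y_j\vee\bigvee(B\setminus\{q\}).
\]
These elements are coatoms. The flats spanned by subsets of a basis intersect in the same way as the subsets do, so the meet of all the $h_q$ is $y_j$. Since $y_j\not\ge a$, some $h_q$ belongs to~$Q$. The elements $q'\vee y_j$ for $q'\in B\setminus\{q\}$ then form a nonempty subset of $A_j$ with join $h_q$, and again (ii) holds.

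Lemma~\ref{lem:recursive} now shows that $Q_{>\hat0}=D(\hat1,a)$ is vertex decomposable of dimension $m-1$.
\end{proof}

\begin{theorem}\label{thm:geometric}
Let $L$ be a geometric lattice of rank $r$, and let $I$ be a closed interval of $\bar L$. Then $\bar L\ominus I$ is vertex decomposable of dimension $r-2$. In particular, $\bar L$ is edgewise strongly shellable, and edgewise strongly Cohen--Macaulay over every field.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:geomD}, applied to the geometric lattice $[\hat0,x]$, gives property~1 of Lemma~\ref{lem:reduce}. Lemma~\ref{lem:geomU} gives property~2.
\end{proof}

The shelling produced by Theorems~\ref{thm:polytope} and~\ref{thm:geometric} is easy to describe. Group the surviving maximal chains by their largest element $x$ that is at most $b$, taking $x=\hat0$ if there is none, and list the groups in order of nondecreasing rank of~$x$. List the first group by a shelling of $U(\hat0,b)$. In each later group, list the chains lexicographically by the positions of their lower and upper parts in shellings of $D(x,a)$ and $U(x,b)$.

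\section{Euler characteristics}

For a shellable order $P$, let $\beta(P)$ be the number of spheres in its homotopy type, with $\beta=1$ for the empty order. This is the absolute value of the reduced Euler characteristic, and so of the M\"obius function $\mu(\hat0,\hat1)$ of~$\hat P$. Our insertion order computes this number one element at a time.

\begin{corollary}
Let $L$ be the face lattice of a polytope or a geometric lattice, and let $I=[a,b]$ be an interval of $\bar L$. Then
\[
\beta(\bar L\ominus I)=\beta(U(\hat0,b))+\sum_{\hat0<x\le b}\beta(D(x,a))\,\beta(U(x,b)).
\]
For a polytope with $a<b$, the order $\bar L\ominus I$ is contractible.
\end{corollary}

\begin{proof}
Inserting a vertex subtracts the reduced Euler characteristic of its link from that of the complex. The link has dimension one less than the complex, so the values of $\beta$ add. The formula follows from~\eqref{eq:link}, because $\beta$ is multiplicative under joins.

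For a polytope, $\Delta(U(x,b))$ is a proper full-dimensional subcomplex of a sphere when $x<b$, and so is $\Delta(D(b,a))$ when $a<b$. Such subcomplexes have no top homology, so every term is zero.
\end{proof}

We turn to single edges. Fix a field, and call an order \emph{edgewise doubly Cohen--Macaulay} if it is Cohen--Macaulay and remains so, with the same rank, when any one edge is deleted. Question~5.3 of~\cite{AK} concerns whether such robustness prevents the M\"obius function from vanishing. The answer depends on whether it is required only of the whole order or of its intervals as well, and we treat both cases.

\begin{theorem}
There is an edgewise doubly Cohen--Macaulay order with nine elements whose M\"obius function vanishes on a comparable pair.
\end{theorem}

\begin{proof}
Take levels $X=\{x_0,x_1,x_2\}$, $Z=\{z_0,z_1,z_2\}$ and $Y=\{y_0,y_1,y_2\}$, from bottom to top. Include all edges between consecutive levels except $x_0z_2$ and $z_1y_0$. The only element strictly between $x_0$ and $y_0$ is $z_0$, so $\mu(x_0,y_0)=0$.

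The order is self-dual, so we may assume that the deleted edge, if there is one, joins $X$ to~$Z$. The remaining graph $G$ on $X\cup Z$ is $K_{3,3}$ with at most two edges removed, and is connected. Start with the cone over $G$ with apex $y_1$, and insert $y_2$, whose link is~$G$. Finally insert $y_0$. Its link consists of the edges of $G$ at $z_0$ and $z_2$, with their endpoints. Before the deletion, these edges form the cycle $x_1z_0x_2z_2$ and the pendant edge $x_0z_0$. After any one of them is deleted, the others still form a connected graph. So the order is vertex decomposable of dimension two in every case.
\end{proof}

\begin{theorem}
Let $P$ be a Cohen--Macaulay order of rank at least one, and suppose that every open interval of $\hat P$ of rank at least one is edgewise doubly Cohen--Macaulay. Then $\mu(x,y)\ne0$ for all $x\le y$ in $\hat P$.
\end{theorem}

\begin{proof}
We use induction on the rank of $[x,y]$; ranks zero and one are trivial. If the rank is two, extend $[x,y]$ to an interval of rank three. The interior of that interval is a graph, in which one of $x$ and $y$ is a vertex with neighbor set $(x,y)$. Deleting an edge cannot isolate this vertex. So $(x,y)$ has at least two elements, and $\mu(x,y)=|(x,y)|-1\ne0$.

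If the rank is at least three, let $\Delta$ be the order complex of $(x,y)$, let $m$ be its dimension, and delete an edge $u<v$ of $(x,y)$. Any saturated chain that contains this edge and at least one other can be rerouted around it without changing its ends, because intervals of rank two have at least two interior elements. Thus only the comparability of $u$ with $v$ is lost, and the new order complex $\Delta'$ consists of the faces of $\Delta$ that do not contain both $u$ and~$v$.

It follows that $H_m(\Delta,\Delta')$ is isomorphic to the top reduced homology of the link of $\{u,v\}$. This link is the join of the order complexes of $(x,u)$ and $(v,y)$. These are Cohen--Macaulay, and by induction their reduced Euler characteristics are nonzero, so $H_m(\Delta,\Delta')\ne0$. In the exact sequence
\[
\tilde H_m(\Delta)\longrightarrow H_m(\Delta,\Delta')\longrightarrow\tilde H_{m-1}(\Delta'),
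\]
the last group vanishes by hypothesis. Therefore $\tilde H_m(\Delta)\ne0$. Since $\Delta$ has no other reduced homology, $\mu(x,y)\ne0$.
\end{proof}

\section{Discussion}

We have found that deleting the edges of an interval leaves face lattices and geometric lattices vertex decomposable. Convexity and the matroid axioms enter the proof only through relative complementation and the one-sided deletions, so Lemma~\ref{lem:reduce} applies to any other family of lattices in which these can be controlled. Noncrossing partition lattices and the face lattices of oriented matroids would be natural families to examine.

Our shellings sort chains first by the point at which they leave $[\hat0,b]$, and are not defined by a labeling of edges. We do not know whether $\bar L\ominus I$, with least and greatest elements restored, always has a recursive atom ordering. Finally, the example of a polygon shows that the edges of two arbitrary intervals cannot be deleted together. It would be interesting to know how many intervals can be deleted from a geometric lattice in which every interval of rank two is large.

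\end{document}
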